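# Cross-hardening in arbitrary crystals: the $L^2$ threshold and the critical aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguige and Dondl asked whether the single-slip condition of crystal plasticity, combined with the energy of geometrically necessary dislocations, is a macroscopically relevant constraint. We show that for fcc, bcc and hcp crystals the answer changes exactly at square integrability of the slip. Below $L^2$, every plastic distortion can be made single-slip without changing the elastic strain, the dislocation density or the boundary displacement. In $L^2$, a new chain rule for rank-one fields shows that dislocations with non-parallel Burgers vectors cannot cancel. We deduce an exact formula for the critical aspect ratio of the shear experiment, for every crystal, orientation, convex cross-section and loading direction. The formula persists at finite strain under any bound on the slip, and can fail without one.

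## 1. Introduction

A crystal has finitely many slip systems $(s_i,n_i)$, which are pairs of orthogonal unit vectors in $\mathbb R^3$. Infinite cross-hardening [17] is the constraint
$$\beta(x)\in K:=\bigcup_i \mathbb R\,s_i\otimes n_i\qquad\text{a.e.}$$
on the plastic distortion $\beta$. The energy of a displacement $u$ of a body $U$ is
$$E(u,\beta)=\int_U|(\nabla u-\beta)_{\rm sym}|^2+\sigma|\operatorname{curl}\beta|(U)+\tau\int_U|\beta|. \tag{1}$$
The curl acts row by row, $|\operatorname{curl}\beta|$ is its total variation measure, and all pointwise norms are Euclidean.

### Previous results

Conti and Ortiz [8] showed that for $\sigma=0$ the constraint disappears on relaxation. For $\sigma>0$ they proved scaling laws in a scalar two-dimensional model; see also Conti and Zwicknagl [10].

Anguige and Dondl [2] studied a sheared B2 crystal in one special orientation, with unit square base and height $L$. For $\tau=0$ the infimal energy is zero if $L\ge2$. For large shear it grows linearly if $1<L<2$ and quadratically if $L<1$. They left two problems open:

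1. Do the results carry over to fcc or hcp crystals?
2. Do the lower bounds hold in the geometrically nonlinear theory?

I know of no earlier answer to either problem. The obstacle in the first is cancellation. In [2] the relevant slips enter different components of $\operatorname{curl}\beta$, whereas in a general crystal the curls of different slips may cancel. The relaxation and existence results for general crystals [3, 4] exclude this by assumption: they replace $|\operatorname{curl}\beta|$ by a sum over slip planes. Here we keep the unmodified curl.

### New results

Let $b_1,\dots,b_N$ be the distinct slip directions, taken as pairwise non-parallel unit vectors. A $K$-valued field has a unique representation
$$\beta=\sum_j b_j\otimes\nu_j$$
with at most one $\nu_j$ nonzero at each point.

**Theorem 1 (no cancellation in $L^2$).** *Let $U\subset\mathbb R^n$ be open. Suppose $\beta\in L^2_{\rm loc}(U;\mathbb R^{m\times n})$ has rank at most one a.e. and $\operatorname{curl}\beta$ is a Radon measure. Let $H:\mathbb R^m\to\mathbb R^{m'}$ be Lipschitz with $H(tv)=tH(v)$ for all $t\in\mathbb R$, and apply $H$ to matrices column by column. Then*
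$$|\operatorname{curl}H(\beta)|\le \operatorname{Lip}(H)\,|\operatorname{curl}\beta|\quad\text{as measures}.$$
*In particular, for every crystal there is $C$ such that all $\beta\in L^2(U;K)$ satisfy*
$$\sum_j|\operatorname{curl}\nu_j|(U)\le C|\operatorname{curl}\beta|(U). \tag{2}$$

Thus only systems that share a slip direction can cancel. Theorem 1 also contains the planar chain rule of Gusev and Korobkov [14]: if $v\in L^2$, $\rho\in L^\infty$ and $\operatorname{div}v=\operatorname{div}(\rho v)=0$, then $\operatorname{div}(g(\rho)v)=0$ for $g\in C^1$. It extends that result to measure-valued divergences. For $BV$ fields see Bianchini and Gusev [5].

Put $V=\operatorname{span}K$ and $X=\operatorname{span}\{b_j\}$. Consider the condition
$$\dim X\ge2,\qquad V=\{A:\ A\mathbb R^3\subset X,\ \operatorname{tr}A=0\}. \tag{F}$$
It holds for fcc, bcc and hcp crystals, and fails for the B2 crystal of [2] (see Section 6). On $V$ define the norm
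$$\psi(A)=\min\Big\{\sum_i|a_i| : A=\sum_i a_i\,s_i\otimes n_i\Big\}.$$
It equals $|A|$ on $K$.

**Theorem 2 (the constraint is void below $L^2$).** *Assume (F). Let $U\subset\mathbb R^3$ be bounded and open, $1\le p<2$, $\beta\in L^p(U;V)$ and $\delta>0$. There is a continuous $\varphi\in W_0^{1,p}(U;\mathbb R^3)$ with*
$$\beta+\nabla\varphi\in K\ \text{ a.e.},\qquad \|\varphi\|_\infty\le\delta,\qquad\|\nabla\varphi\|_p\le C_p\|\beta\|_p.$$
*For $p=1$ one can also arrange $\int|\beta+\nabla\varphi|\le\int\psi(\beta)+\delta$.*

The pair $(u+\varphi,\beta+\nabla\varphi)$ has exactly the same elastic strain, curl and boundary displacement as $(u,\beta)$. Consequently, for all $\sigma,\tau\geq 0$ and all Dirichlet data, the infimum of (1) over integrable single-slip fields equals that of a *convex* problem: allow all $\beta\in V$, and replace $|\beta|$ by $\psi(\beta)$.

Theorem 2 also shows that (2) fails for every $p<2$. Applied to the gradient of a nonzero divergence-free field in $C_c^\infty(\mathbb R^3;X)$, it gives a nonzero, compactly supported, curl-free $K$-valued field. If all its $\nu_j$ were curl-free, then $\nu_j\cdot b_j=0$ would give $\partial_{b_j}\nu_j=0$, hence $\nu_j=0$.

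**The shear experiment.** Let $\omega\subset\mathbb R^2$ be bounded, open and convex. The specimen $\widehat\Omega=\omega\times(-1,L+1)$ has a free part $\Omega=\omega\times(0,L)$ and two gripped parts $G_-=\omega\times(-1,0)$ and $G_+=\omega\times(L,L+1)$. For a unit vector $d$ and $\gamma>0$ we impose
$$u=0\text{ on }G_-,\qquad u=\gamma d\text{ on }G_+,\qquad\beta=0\text{ on }G_\pm. \tag{3}$$
The lateral boundary is free. Let $J_p$ be the infimum of (1), with $U=\widehat\Omega$ and $\tau=0$, over $u\in W^{1,1}$ and $\beta\in L^p(\widehat\Omega;K)$ satisfying (3).

Let $D_j$ be the intersection of the planes $n_i^\perp$ over all systems with $s_i=\pm b_j$. It is either a plane or the line $\mathbb Rb_j$, and always $\nu_j\perp D_j$. A *word* is a sequence $\mathbf j=(j_1,\dots,j_m)$ with $b_{j_1},\dots,b_{j_m}$ linearly independent, so $m\le3$. Its *rise* is
$$\ell(\mathbf j)=\sup\{(x_m-x_0)\cdot e_3:\ x_0,\dots,x_m\in\omega\times\mathbb R,\ \ x_k-x_{k-1}\in D_{j_k}\}.$$
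With $\min\emptyset=\infty$, define
$$\boxed{\,L_c=\min\{\ell(\mathbf j):\ d\in\operatorname{span}(b_{j_1},\dots,b_{j_m})\}.\,}$$
For polygonal $\omega$ this amounts to finitely many linear programs. Below, the constants $c,C>0$ do not depend on $\gamma$ or $\sigma$.

**Theorem 3 (critical aspect ratio).**

*(a) Let the crystal be arbitrary and $2\le p\le\infty$. If $L>L_c$, then $J_p=0$. If $L<L_c$, then*
$$c\min\{\gamma^2,\sigma\gamma\}\le J_p\le C\gamma^2.$$

*(b) Assume (F), $d\in X$ and $d\cdot e_3=0$. If $1\le p<2$, then $J_p=0$ for every $L$, and the infimum is attained.*

At finite strain, put $y=x+u$ and $F=I+\beta$. Let $J^M$ be the infimum of
$$\int_{\widehat\Omega}\operatorname{dist}^2\big(\nabla y\,F^{-1},SO(3)\big)+\sigma|\operatorname{curl}F|(\widehat\Omega)$$
subject to (3), $\beta\in K$ and $|\beta|\le M$. As in [4], injectivity of $y$ is not imposed.

**Theorem 4 (finite strain).** *Let the crystal be arbitrary.*

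*(a) If $L<L_c$, then for every $M$ there is $c_M>0$ with $J^M\ge c_M\min\{\gamma^2,\sigma\gamma\}$ for all $\gamma,\sigma$. If $L>L_c$, then $J^M=0$ whenever $\gamma\le cM$.*

*(b) If a translate of some slip plane strictly separates $\overline{G_-}$ from $\overline{G_+}$, then $J^M\to0$ as $M\to\infty$, for all $d,\gamma,\sigma$.*

These theorems answer both problems. In the class used in [2], where $\beta$ is merely integrable, the fcc energy vanishes for every orientation and aspect ratio. Square integrability and (3) restore the threshold. The nonlinear lower bound holds for bounded slip. For unbounded slip it fails, already for the B2 crystal with $1<L<2$.

**Scope.** Unlike [2], condition (3) counts dislocations on the faces of the grips. Section 6 shows that this cannot be omitted from the lower bounds for fcc crystals. All constructions remain admissible in the formulation of [2]. The lower bound in Theorem 3 is optimal whenever $\gamma\le\sigma$, and for all $\gamma$ in an fcc example. I do not determine the large-$\gamma$ scaling in general, or the energy at $L=L_c$.

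## 2. Proof of Theorem 1

We use Smirnov's decomposition [19, Theorem C]. A finite vector measure $v$ whose divergence is a finite measure can be written as
$$v=v_0+\int[\Gamma]\,d\pi(\Gamma),\qquad \operatorname{div}v_0=0.$$
Here $\pi$ is a positive measure on oriented simple rectifiable arcs, with endpoints $\Gamma^\pm$ and tangent measures $[\Gamma]$. Moreover,
$$|v|=|v_0|+\int|[\Gamma]|\,d\pi,\qquad|\operatorname{div}v|=\int(\delta_{\Gamma^-}+\delta_{\Gamma^+})\,d\pi. \tag{4}$$

Let $U\subset\mathbb R^2$, and let $\alpha\in L^2_{\rm loc}(U;\mathbb R^2)$ be a Borel field whose curl is a Radon measure. Let $Q\Subset U$ be an open axis-parallel rectangle with counterclockwise unit tangent $\mathbf t$. Call $Q$ *good* if $\alpha$ is integrable on $\partial Q$ and
$$\operatorname{curl}(1_Q\alpha)=(\operatorname{curl}\alpha)\llcorner Q-(\alpha\cdot\mathbf t)\,\mathcal H^1\llcorner\partial Q.$$
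Almost every axis-parallel line is $|\operatorname{curl}\alpha|$-null, and a subsequence of mollifications converges to $\alpha$ in $L^1_{\rm loc}$ on almost every such line. Hence $Q$ is good whenever its sides avoid a null family of lines. Write $a\wedge b=a_1b_2-a_2b_1$.

**Lemma 5.** *If $Q$ is good, there are $f\in H^1(Q)$ and $\lambda:Q\to[0,1]$ with $\nabla f=\lambda\alpha$, such that the trace of $f$ is absolutely continuous and*
$$\int_{\partial Q}|\partial_{\mathbf t}f-\alpha\cdot\mathbf t|\le|\operatorname{curl}\alpha|(Q), \tag{5}$$
$$\int_{\partial Q}h\,\partial_{\mathbf t}f=\int_Q\nabla h\wedge\nabla f\qquad\text{for all }h\in H^1(Q)\cap L^\infty. \tag{6}$$

*Proof.* Decompose $v=1_Q(\alpha_2,-\alpha_1)$, whose divergence is $\operatorname{curl}(1_Q\alpha)$. Delete all arcs with an endpoint in the open set $Q$, and call the remainder $v'$. By (4), the deleted arcs have $\pi$-measure at most $|\operatorname{curl}\alpha|(Q)$. Also $|v'|+|v-v'|=|v|$, so $v'=\lambda v$ with $0\le\lambda\le1$.

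The remaining arcs have both endpoints on $\partial Q$, so $|\operatorname{div}v'|\le|\operatorname{div}v|\llcorner\partial Q$. Hence $\operatorname{div}v'=-g\,\mathcal H^1\llcorner\partial Q$ with $g\in L^1(\partial Q)$. Each deleted arc has at most one endpoint on $\partial Q$, so
$$\|g-\alpha\cdot\mathbf t\|_{L^1(\partial Q)}\le|\operatorname{curl}\alpha|(Q).$$

Since $\lambda\alpha$ is curl-free in $Q$, it equals $\nabla f$ for some $f\in H^1(Q)$. The formula for $\operatorname{div}v'$ says that $\int_Q\nabla h\wedge\nabla f=\int_{\partial Q}hg$ for smooth $h$. This extends to $h\in H^1\cap L^\infty$ by uniformly bounded approximation in $H^1$. For Lipschitz $h$, the left side also equals $-\int_{\partial Q}f\,\partial_{\mathbf t}h$. Thus $\partial_{\mathbf t}f=g$. ∎

*Proof of Theorem 1.* **Step 1: one rectangle.** Let $n=2$, and let $Q$ be good for each row $\beta^k$. Apply Lemma 5 to the rows separately, obtaining $f=(f^1,\dots,f^m)$. Multiplying rows by scalars does not increase rank, so $\nabla f$ has rank at most one.

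Let $c$ be the trace of $f$ and $c'=\partial_{\mathbf t}c$. Taking $h=\Psi(f)$ in (6), with $\Psi\in C_c^1(\mathbb R^m)$, gives
$$\int_{\partial Q}\Psi(c)\,(c^k)'=0 .$$
So the push-forward under $c$ of the measure $(c^k)'\mathcal H^1$ vanishes, and the identity holds for all bounded Borel $\Psi$.

The image of $c$ is rectifiable. It has a Borel unit tangent field $\theta$, and $c'=a\,\theta(c)$ a.e. for a scalar function $a$. By homogeneity,
$$\int_{\partial Q}H(c')=\int_{\partial Q}H(\theta(c))\,\big(\theta(c)\cdot c'\big)=0.$$
Since $H(\beta)\mathbf t=H(\beta\mathbf t)$, estimate (5) yields
$$\Big|\int_{\partial Q}H(\beta)\mathbf t\Big|\le\operatorname{Lip}(H)\sum_k|\operatorname{curl}\beta^k|(Q). \tag{7}$$

**Step 2: passage to measures.** Let $\chi_r=(2r)^{-2}1_{(-r,r)^2}$. Applied to the squares $x+(-r,r)^2$, inequality (7) says that, away from $\partial U$,
$$|\operatorname{curl}(H(\beta)*\chi_r)|\le\operatorname{Lip}(H)\sum_k|\operatorname{curl}\beta^k|*\chi_r\quad\text{a.e.}$$
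Letting $r\to0$ gives $|\operatorname{curl}H(\beta)|\le\operatorname{Lip}(H)\sum_k|\operatorname{curl}\beta^k|$.

This holds in every orthonormal basis of $\mathbb R^m$. Pass to densities with respect to $|\operatorname{curl}\beta|$ and take the pointwise infimum over a countable dense set of bases. This proves the inequality for $n=2$.

**Step 3: higher dimensions.** Fix $i<l$. The total variation of $\partial_i(\beta e_l)-\partial_l(\beta e_i)$ is the integral of the total variations of the planar curls on slices parallel to $e_i,e_l$. This is the usual slicing identity, proved as in [1, Theorem 3.103]. It applies to $H(\beta)$ as well. The planar result therefore gives the inequality for each pair $(i,l)$. Summing the squares of the densities gives the general case.

Finally, choose an odd Lipschitz function $H_j$ on the unit sphere with $H_j(b_i)=\delta_{ij}$, and extend it homogeneously. Then $H_j(\beta)=\nu_j$, which proves (2). ∎

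## 3. Proof of Theorem 2

We concentrate slip into thin bands, as in [8], and iterate on the error. For related convex integration below critical Sobolev exponents, see [12, 16]. The exponent $2$ arises because two band families of volume fraction $\lambda$ and amplitude $\lambda^{-1}$ overlap on a fraction $\lambda^2$.

**Lemma 6.** *Assume (F) and $1\le p<2$. There is $C_0\ge1$ with the following property. Given $\kappa\in L^p(U;K)$, $e\in L^p(U;V)$, $t\in(0,1)$ and $\eta>0$, there are $\kappa'\in L^p(U;K)$, $e'\in L^p(U;V)$ and a compactly supported Lipschitz map $\varphi$ such that*
$$\kappa+e+\nabla\varphi=\kappa'+e',\qquad\|\varphi\|_\infty\le\eta,$$
$$\|e'\|_p\le C_0t\|\kappa\|_p+C_0t^{2-p}\|e\|_p+\eta,$$
$$\|\kappa'-\kappa\|_p\le C_0t\|\kappa\|_p+C_0t^{1-p}\|e\|_p+\eta.$$
*If $p=1$ and $\kappa=0$, then also $\|\kappa'\|_1\le\int\psi(e)+\eta$.*

*Proof.* Put $\lambda=t^p$ and $\chi=\lambda^{-1}1_{[0,\lambda]+\mathbb Z}$. Let $G$ be $1$-periodic with $G''=\chi-1$.

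Approximating $e$ first by simple functions, choose $a_i\in C_c^\infty(U)$ so that $\sum a_is_i\otimes n_i$ and $\sum|a_i|$ are as close as we wish in $L^p$ to $e$ and $\psi(e)$, respectively. Next choose $\tilde n_i\perp s_i$ arbitrarily close to $n_i$, pairwise non-parallel and not in $X^\perp$. This is possible because $\dim X\ge2$. Pick $m_i\in X$ with $m_i\cdot\tilde n_i=1$. For large $k$ set
$$\Theta_i=k^{-2}a_i\,G(kx\cdot\tilde n_i),\qquad\varphi=\sum_i\big(s_i\,\partial_{m_i}\Theta_i-m_i\,\partial_{s_i}\Theta_i\big).$$
The field $\varphi$ is $X$-valued and divergence-free, so $\nabla\varphi\in V$ by (F). With $\chi_i=\chi(kx\cdot\tilde n_i)$ we have
$$\varphi=O(1/k),\qquad\nabla\varphi=\sum_ia_i(\chi_i-1)\,s_i\otimes\tilde n_i+O(1/k).$$
Thus $e+\nabla\varphi=\sum a_i\chi_i\,s_i\otimes n_i+\rho$, where $\|\rho\|_p$ is as small as we wish.

Let $E_i=\{\chi_i\ne0\}$. Define $\kappa'=\kappa$ at points in no $E_i$. Define $\kappa'=a_i\chi_i\,s_i\otimes n_i$ at points in $E_i$ only, and $\kappa'=0$ elsewhere. Then $e':=\kappa+e+\nabla\varphi-\kappa'$ is $V$-valued, and
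$$|e'|\le|\rho|+\sum_i|\kappa|1_{E_i}+\sum_{i\ne l}|a_i|\chi_i1_{E_l},\qquad|\kappa'-\kappa|\le\sum_i|\kappa|1_{E_i}+\sum_i|a_i|\chi_i.$$
As $k\to\infty$, the functions $1_{E_i}$, $\chi_i^p$ and $\chi_i^p1_{E_l}$ ($i\neq l$) converge weakly-$*$ in $L^\infty$ to $\lambda$, $\lambda^{1-p}$ and $\lambda^{2-p}$. The last limit uses the linear independence of $\tilde n_i$ and $\tilde n_l$. The $p$-th roots of these limits are $t$, $t^{1-p}$ and $t^{2-p}$. All assertions follow for large $k$. ∎

*Proof of Theorem 2.* By scaling, assume $\|\beta\|_p=1$ and $\delta\le1$. Start from $\kappa_0=0$, $e_0=\beta$. Apply Lemma 6 to $(\kappa_k,e_k)$ with $t_k=2^{-k}t$ and $\eta_k=\delta t_k$, obtaining $\varphi_k,\kappa_{k+1},e_{k+1}$. Here $t\le1/2$ is so small that
$$11C_0^2\sum_{k\ge0}t_k^{2-p}\le1.$$
Put $A=C_0t^{1-p}+1$. The first step gives $\|\kappa_1\|_p\le A$ and $\|e_1\|_p\le tA$. We claim that
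$$\|\kappa_k\|_p\le2A,\qquad\|e_k\|_p\le8C_0At_k\qquad(k\ge1).$$
If these bounds hold up to index $k$, then
$$\|e_{k+1}\|_p\le2C_0At_k+8C_0^2At_k^{3-p}+t_k\le8C_0At_{k+1},$$
$$\|\kappa_{k+1}-\kappa_k\|_p\le11C_0^2At_k^{2-p}.$$
The increments sum to at most $A$, which closes the induction.

Since $\nabla\varphi_k=(\kappa_{k+1}-\kappa_k)+(e_{k+1}-e_k)$, the series $\varphi=\sum\varphi_k$ converges in $W_0^{1,p}$. It also converges uniformly, with $\|\varphi\|_\infty\le\delta$. The field $\beta+\nabla\varphi=\lim\kappa_k$ takes values in the closed set $K$ and has norm at most $2A$.

For $p=1$, the number $A$ is independent of $t$, and
$$\|\beta+\nabla\varphi\|_1\le\int\psi(\beta)+t+11C_0^2At.$$
Choosing $t$ small finishes the proof. ∎

*Proof of Theorem 3(b).* In $\Omega$ take $u=\gamma x_3d/L$. Then $\nabla u=(\gamma/L)\,d\otimes e_3\in V$. Apply Theorem 2 to $\nabla u$ on $\Omega$, and extend $u+\varphi$ to the grips by (3). The pair $(u+\varphi,\nabla(u+\varphi))$ is admissible and has zero energy. ∎

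## 4. Proof of Theorem 3(a)

Write $\mathcal C=\omega\times\mathbb R$.

### 4.1 Which net slips are possible

Let $Z$ be the union of $\{0\}$ and the spaces $\operatorname{span}(b_{j_1},\dots,b_{j_m})$ over all words with $\ell(\mathbf j)\le L$. This is a finite union of subspaces. If $L<L_c$, then $d\notin Z$. Define the net slip
$$\langle\beta\rangle=\frac1{|\omega|}\int_\Omega\beta e_3=\sum_ja_jb_j,\qquad a_j=\frac1{|\omega|}\int_\Omega\nu_j\cdot e_3.$$

**Proposition 7.** *If $\beta\in L^2(\widehat\Omega;K)$ vanishes on $G_\pm$, then*
$$\operatorname{dist}(\langle\beta\rangle,Z)\le C|\operatorname{curl}\beta|(\widehat\Omega).$$

The constant does not depend on $\|\beta\|_2$. The proof uses Chen's iterated integrals [6].

*Proof.* Put $\varepsilon=|\operatorname{curl}\beta|(\widehat\Omega)$. Choose a Borel representative of $\beta$ that is everywhere $K$-valued, and extend it by zero to $\mathcal C$. By Theorem 1, $|\operatorname{curl}\nu_j|(\mathcal C)\le C\varepsilon$.

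**Step 1: a test surface.** Let $\mathcal W$ be the set of words with rise greater than $L$. For each $\mathbf j\in\mathcal W$, choose a polygonal path $\Gamma_{\mathbf j}:[0,1]\to\mathcal C$ with $m$ legs, the $k$-th parallel to $D_{j_k}$, that starts below height $0$ and ends above height $L$. Constant legs are allowed. Let $\Gamma_0$ be a vertical segment in $\mathcal C$ from height $-1/2$ to height $L+1/2$.

Choose disjoint nondegenerate compact intervals $I_0,I_{\mathbf j}\subset(0,1)$, with $I_0$ leftmost. Set $\Phi(r,t)=\Gamma_0(t)$ for $r\in I_0$, and $\Phi(r,t)=\Gamma_{\mathbf j}(t)$ for $r\in I_{\mathbf j}$. Interpolate linearly in $r$ between the intervals, and extend constantly in $r$ beyond them.

By convexity, $\Phi$ is a Lipschitz map from $S=(0,1)^2$ into a compact subset of $\mathcal C$. It need not be injective. It lies below height $0$ for $t$ near $0$, and above height $L$ for $t$ near $1$. These properties hold uniformly for the translates $\Phi+\xi$, with $\xi$ in a small ball $B$. None of these choices depends on $\beta$.

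Consider the pull-backs $\alpha_j^\xi=(\nabla\Phi)^T\nu_j(\Phi+\xi)$. They satisfy
$$\int_B\|\alpha_j^\xi\|_{L^2(S)}^2\,d\xi\le C\|\nu_j\|_2^2,\qquad\int_B|\operatorname{curl}\alpha_j^\xi|(S)\,d\xi\le C\varepsilon.$$
The first bound is Fubini's theorem. For smooth $\nu_j$ so is the second, because pull-back commutes with the exterior derivative. The general case follows by mollification, lower semicontinuity and Fatou's lemma.

The function $P_j(x')=\int\nu_j(x',x_3)\cdot e_3\,dx_3$ has mean $a_j$ on $\omega$. Its derivatives are the $x_3$-integrals of components of $\operatorname{curl}\nu_j$. Poincaré's inequality gives $\|P_j-a_j\|_{L^1(\omega)}\le C\varepsilon$.

We can therefore fix $\xi$, and drop it from the notation $\alpha_j^\xi$, so that for all $j$
$$\alpha_j\in L^2(S),\qquad|\operatorname{curl}\alpha_j|(S)\le C\varepsilon,\qquad\Big|\int_{\Gamma_0+\xi}\nu_j\cdot dx-a_j\Big|\le C\varepsilon. \tag{8}$$
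At each point at most one $\alpha_j$ is nonzero.

**Step 2: exact potentials.** Choose a rectangle $Q\Subset S$ that is good for all $\alpha_j$. Take its left side over the interior of $I_0$, and its right side beyond all the $I_{\mathbf j}$. Take its bottom and top sides inside the strips near $t=0$ and $t=1$ where all $\alpha_j$ vanish.

Lemma 5 gives $f_j\in H^1(Q)$ with $\nabla f_j=\lambda_j\alpha_j$. We may take $f_j=0$ near the bottom side. Near the top side $f_j$ equals a constant $c_j$. Integrating along the left side and using (5) and (8), we get
$$|c_j-a_j|\le C\varepsilon. \tag{9}$$
Now truncate $f_j$ at the levels $\pm(|c_j|+1)$. This makes $f_j$ bounded and keeps its values near the top and bottom. Its gradient remains a multiple of $\alpha_j$.

**Step 3: iterated integrals.** Define $h_j=f_j$ and, recursively for words,
$$\nabla h_{j_1\dots j_k}=h_{j_1\dots j_{k-1}}\nabla f_{j_k},\qquad h_{j_1\dots j_k}=0\text{ near the bottom side}.$$
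These functions exist. Indeed, $\operatorname{curl}(h\nabla f)=\nabla h\wedge\nabla f$ for $h,f\in H^1$, and this vanishes here because at most one $\alpha_j$ is nonzero at each point. For $k=2$ the right side is in $L^2$, so $h_{j_1j_2}\in H^1$. For $k=3$ it is in $L^1$, so $h_{j_1j_2j_3}\in W^{1,1}$.

Each $h_{\mathbf j}$ equals a constant $c_{\mathbf j}$ near the top side. By absolute continuity on vertical lines, for almost every $r$,
$$c_{\mathbf j}=\int_{t_1<\dots<t_m}\ \prod_{k=1}^m\partial_tf_{j_k}(r,t_k)\,dt_1\cdots dt_m. \tag{10}$$
Summing over all orderings of the letters gives
$$c_{j_1}\cdots c_{j_m}=\sum_{\mathbf j'\text{ a permutation of }\mathbf j}c_{\mathbf j'}. \tag{11}$$

We claim that $c_{\mathbf j}=0$ for $\mathbf j\in\mathcal W$. Evaluate (10) at a typical $r\in I_{\mathbf j}$. Given $t_1<\dots<t_m$, send $k$ to the number of the leg of $\Gamma_{\mathbf j}$ traversed at time $t_k$. This is a nondecreasing map of $\{1,\dots,m\}$ into itself, so it has a fixed point $k$. For this $k$ we have $\Gamma_{\mathbf j}'(t_k)\in D_{j_k}$, while $\nu_{j_k}\perp D_{j_k}$. Hence the integrand in (10) vanishes a.e., proving the claim.

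**Step 4: conclusion.** If all $c_j$ vanish, then (9) suffices. Otherwise, select from $\{b_j:c_j\ne0\}$ a basis of its span. For these letters the product in (11) is nonzero. By the claim, some ordering of them is not in $\mathcal W$, so it has rise at most $L$. Thus $\sum_jc_jb_j\in Z$, and (9) completes the proof. ∎

### 4.2 The lower bound

Fix $q=4/3$, and keep $\varepsilon=|\operatorname{curl}\beta|(\widehat\Omega)$. On the convex domain $\widehat\Omega$, the averaged Poincaré homotopy operator [15] has a kernel bounded by $C|x-x'|^{-2}$. It therefore maps finite measures to $L^q$. The homotopy formula gives $w\in W^{1,q}(\widehat\Omega;\mathbb R^3)$ with
$$\|\beta-\nabla w\|_q\le C\varepsilon. \tag{12}$$

Let $[v]$ denote the mean of $v$ over $G_+$ minus its mean over $G_-$. Integration by parts gives
$$[v]=\frac1{|\omega|}\int_{\widehat\Omega}\min\{1,\ x_3+1,\ L+1-x_3\}\,\partial_3v.$$
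In particular $|[v]|\le C\|\nabla v\|_1$, and
$$|[w]-\langle\beta\rangle|\le C\varepsilon. \tag{13}$$

Let $(u,\beta)$ be admissible with $\beta\in L^2$ and finite energy $E$, and put $v=u-w$. Then $\|(\nabla v)_{\rm sym}\|_q\le C(E^{1/2}+\varepsilon)$. On $G_-$ we have $\nabla v=\beta-\nabla w$, which controls the constant skew matrix in Korn's inequality. Hence $\|\nabla v\|_q\le C(E^{1/2}+\varepsilon)$.

Since $[u]=\gamma d$, estimate (13) and Proposition 7 give
$$\gamma\operatorname{dist}(d,Z)\le C\big(E^{1/2}+E/\sigma\big). \tag{14}$$
For $L<L_c$ the distance is positive, so $E\ge c\min\{\gamma^2,\sigma\gamma\}$. The upper bound $C\gamma^2$ follows by taking $\beta=0$ and $u$ affine in $\Omega$.

### 4.3 Zero energy for $L>L_c$

Choose a word with $\ell(\mathbf j)<L$ and $d=\sum_k\theta_kb_{j_k}$. Assume $0\in\omega$. For small $\eta>0$, define the increasing sets
$$A_0=\omega\times(-\infty,0],\qquad A_k=(A_{k-1}+D_{j_k}+B_\eta)\cap\mathcal C.$$
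A point of $A_m$ is the end of a chain in $\mathcal C$ that starts in $A_0$ and has steps in $D_{j_k}+B_\eta$. Removing the errors gives a chain with steps in $D_{j_k}$ that lies in $(1+C\eta)\mathcal C$. So the height of $A_m$ is at most $(1+C\eta)\ell(\mathbf j)+m\eta$. Fix $\eta$ so that this is less than $L$.

For each $k$, choose a basis of $D_{j_k}^\perp$ consisting of slip normals belonging to $b_{j_k}$. Let $Tx$ be the vector of the one or two scalar products of $x$ with these normals. In the target of $T$, let $P$ be the union of the closed cells of a grid of mesh $h$ that meet $T(A_{k-1})$. Set
$$g_k(x)=\min\{1,\ h^{-1}\operatorname{dist}_\infty(Tx,P)\},$$
where the distance is taken in the maximum norm.

This function is Lipschitz and piecewise affine. Its gradient is a.e. a multiple of one of the chosen normals, so $b_{j_k}\otimes\nabla g_k\in K$. It vanishes on $A_{k-1}$. Since $\ker T=D_{j_k}$, it equals $1$ on $\mathcal C\setminus A_k$ when $h$ is small.

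Within $\mathcal C$, the gradients $\nabla g_k$ are therefore carried by the disjoint sets $A_k\setminus A_{k-1}$. The pair
$$u=\gamma\sum_k\theta_kg_kb_{j_k},\qquad\beta=\nabla u$$
is admissible, has zero energy, and satisfies $|\beta|\le C\gamma$. This completes the proof of Theorem 3. It also proves the second assertion of Theorem 4(a). ∎

## 5. Proof of Theorem 4

Rigidity estimates for incompatible fields, such as [7], require control of the curl of the elastic strain $\nabla yF^{-1}$. Our energy does not provide this. The next lemma is a substitute. As before, $q=4/3$.

**Lemma 8.** *For every $M'$ there is $C$ with the following property. Let $F$ and $R$ be measurable matrix fields on $\widehat\Omega$ with $|F|\le M'$, $\det F=1$, $R\in SO(3)$, and $R=I$ on $G_\pm$. Then all $y,z\in W^{1,q}(\widehat\Omega;\mathbb R^3)$ satisfy*
$$|[y-z]|\le C\big(\|\nabla z-F\|_q+\|\nabla y-RF\|_q\big).$$

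We use four standard results.

- **Geometric rigidity** ([13]; for $L^q$ see [9, §2.4]). On a ball, for each $Y\in W^{1,q}$ there is $\bar R\in SO(3)$ with $\|\nabla Y-\bar R\|_q\le C\|\operatorname{dist}(\nabla Y,SO(3))\|_q$.
- **Sobolev truncation** [13, Proposition A.1]. On a bounded Lipschitz domain, for $v\in W^{1,q}$ and $\Lambda>0$ there is $\tilde v$ with $|\nabla\tilde v|\le C\Lambda$ and $\|\nabla v-\nabla\tilde v\|_q^q\le C\int_{\{|\nabla v|>\Lambda\}}|\nabla v|^q$.
- **$BV$ truncation** (the maximal function argument of [11, §6.6.2]). If $|DY|\le\Lambda\,dx+\mu$ on a ball, with $\mu\geq0$, then $Y$ agrees with a $C\Lambda$-Lipschitz map outside a set of measure at most $C\|\mu\|/\Lambda$.
- **The Reshetnyak and Chernavskii–Väisälä theorems** [18, Chapter I]. A Lipschitz map on a domain with Jacobian $1$ a.e. is quasiregular, hence open and discrete. Its branch set has topological codimension at least two. So the set where it is a local homeomorphism is open, dense and connected.

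*Proof of Lemma 8.* **Step 1: compactness.** Suppose the lemma fails. Then there are $F_k,R_k,y_k,z_k$ with $|[y_k-z_k]|>k\varepsilon_k$, where $\varepsilon_k$ is the sum of the two norms. Since $|[y_k-z_k]|\le C(1+\varepsilon_k)$, we have $\varepsilon_k\to0$.

Apply Sobolev truncation with $\Lambda=2M'$. This changes the gradients by $O(\varepsilon_k)$ in $L^q$. We may thus assume that $y_k,z_k$ are uniformly Lipschitz, that both norms are $O(\varepsilon_k)$, and that
$$|[y_k-z_k]|>(k-C)\varepsilon_k. \tag{15}$$
After subtracting constants and passing to a subsequence, $z_k\to z_\infty$ uniformly. Weak continuity of the determinant gives $\det\nabla z_\infty=1$. Let $O$ be the open, dense, connected set where $z_\infty$ is a local homeomorphism.

**Step 2: a local estimate.** We claim that each $x_0\in O$ lies in a ball $B_0$ such that, for large $k$,
$$\|R_k-\bar R_k\|_{L^q(B_0)}\le C\varepsilon_k, \tag{16}$$
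with constant rotations $\bar R_k$ and with $C$ independent of $k$.

Choose a ball $B\Subset\widehat\Omega$ about $x_0$ with $z_\infty$ injective on $\overline B$. Choose a ball $B'$ about $z_\infty(x_0)$ whose closure misses $z_\infty(\partial B)$. For large $k$, the degree of $z_k|_B$ equals $1$ on $B'$. Moreover $z_k(B_0)\subset B'$ for a fixed small ball $B_0\subset B$ about $x_0$. We now drop the index $k$.

Let $P\subset B$ be the set where $z$ is not differentiable or $\det\nabla z<1/2$. Since $|\det\nabla z-1|\le C|\nabla z-F|$, we have $|P|\le C\varepsilon^q$. The degree formula reads
$$\sum_{x\in B\cap z^{-1}(\zeta)}\operatorname{sgn}\det\nabla z(x)=1\qquad\text{for a.e. }\zeta\in B'.$$
Let $\Sigma$ be $B'\cap z(P)$, enlarged by a null set so that it is Borel and the formula holds outside it. Then $|\Sigma|\le C\varepsilon^q$, and every point of $B'\setminus\Sigma$ has exactly one preimage in $B$. The area formula gives $\int_{B\cap z^{-1}(\Sigma)}\det\nabla z=|\Sigma|$. Consequently,
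$$|B\cap z^{-1}(\Sigma)|\le2|\Sigma|+C|P|\le C\varepsilon^q. \tag{17}$$

On $B'$ define
$$Y(\zeta)=\sum_{x\in B\cap z^{-1}(\zeta)}\operatorname{sgn}\det\nabla z(x)\ y(x).$$
For $\phi\in C_c^\infty(B';\mathbb R^3)$, the area formula and Piola's identity give
$$\int_{B'}Y^i\operatorname{div}\phi=\int_By^i\,(\operatorname{div}\phi)(z)\det\nabla z=-\int_B\nabla y^i\cdot(\operatorname{adj}\nabla z)\,\phi(z).$$
So $Y\in BV(B')$, and $DY$ is the push-forward under $z$ of $\nabla y\operatorname{adj}\nabla z\,dx$. By (17), $|DY|(\Sigma)\le C\varepsilon^q$.

Outside $\Sigma$, the measure $DY$ has a uniformly bounded density $A$, given by $A\circ z=\nabla y(\nabla z)^{-1}$. On the corresponding subset of $B$,
$$|A\circ z-R|\le C\big(|\nabla y-RF|+|\nabla z-F|\big). \tag{18}$$
By $BV$ truncation there is a uniformly Lipschitz $\tilde Y$ with $\nabla\tilde Y=A$ outside a set of measure $C\varepsilon^q$. From (18) we get $\|\operatorname{dist}(\nabla\tilde Y,SO(3))\|_{L^q(B')}\le C\varepsilon$. Geometric rigidity then gives a rotation $\bar R$ with $\|A-\bar R\|_{L^q(B'\setminus\Sigma)}\le C\varepsilon$.

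On $B_0\setminus z^{-1}(\Sigma)$ we have $\det\nabla z\ge1/2$, so we can change variables back and use (18). On the rest of $B_0$ we use (17) and the boundedness of rotations. This proves (16).

**Step 3: joining the grips.** Since $O$ is connected and dense, a fixed finite chain of overlapping balls $B_0$ joins $G_-$ to $G_+$. On $G_-$ we have $R_k=I$. Comparing (16) on the overlaps gives $\|R_k-I\|_{L^q}\le C\varepsilon_k$ on each ball of the chain.

Hence $\|\nabla(y_k-z_k)\|_{L^q}\le C\varepsilon_k$ on these balls and on $G_\pm$. Poincaré's inequality along the chain gives $|[y_k-z_k]|\le C\varepsilon_k$, contradicting (15). ∎

*Proof of Theorem 4(a).* Let $(y,\beta)$ have finite nonlinear energy $E$. Single slip gives $\det F=1$. Let $R$ be a measurable choice of rotation nearest to $\nabla yF^{-1}$. Then $R=I$ on $G_\pm$, and $\|\nabla y-RF\|_q\le C_ME^{1/2}$.

Take $w$ from (12) and apply Lemma 8 with $z=x+w$. This gives
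$$|\gamma d-[w]|=|[y-z]|\le C_M(E^{1/2}+E/\sigma).$$
Together with (13) and Proposition 7, this yields (14) with a constant depending on $M$. The lower bound follows. The zero-energy assertion was proved in Section 4.3. ∎

*Proof of Theorem 4(b).* We draw a thin slip band out into a long ribbon and bend the ribbon back.

Let $(s,n)$ be a system whose plane separates the grips. Choose the origin and the sign of $n$ so that $x\cdot n<0$ on $G_-$ and $x\cdot n>\delta_0>0$ on $G_+$. Put $\rho=\sup_{\widehat\Omega}|x|$. For large $\Lambda$ write
$$\Lambda s-\gamma d=ae+a'n,\qquad e\perp n,\quad|e|=1,\quad a>0.$$
Then $|a'|\le\gamma$, and $t_1:=a-\gamma-\rho\to\infty$ as $\Lambda\to\infty$.

For a fixed large $\Lambda$ there is a smooth unit-speed curve $c:\mathbb R\to\operatorname{span}(e,n)$ with
$$c(t)=te\quad(t\le\rho),\qquad c(t)=(t-a)e-a'n\quad(t\ge t_1).$$
Indeed, the points $c(\rho)$ and $c(t_1)$ stay a bounded distance apart, while the available length $t_1-\rho$ tends to infinity. Let $n_c$ be the continuous unit normal of $c$ in this plane that equals $n$ where $c'=e$. With $e'=e\times n$, define
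$$Y(\zeta)=c(\zeta\cdot e)+(\zeta\cdot n)\,n_c(\zeta\cdot e)+(\zeta\cdot e')\,e'.$$
Then $\operatorname{dist}(\nabla Y,SO(3))\le C|\zeta\cdot n|$, with $C$ depending on the curve.

Let $\delta<\delta_0$. In the band $0<x\cdot n<\delta$ set
$$\beta=\frac\Lambda\delta\,s\otimes n,\qquad z=x+\frac\Lambda\delta(x\cdot n)\,s,\qquad y=Y\circ z.$$
Outside the band set $\beta=0$, with $y=x$ below it and $y=x+\gamma d$ above it.

On the lower face, $z\cdot e\le\rho$, so $Y(z)=x$. On the upper face, $z\cdot e\ge t_1$, so $Y(z)=x+\gamma d$. Hence $y$ is continuous and admissible. The field $\beta$ is curl-free. In the band, $\nabla yF^{-1}=\nabla Y(z)$ and $z\cdot n=x\cdot n$. The energy is therefore $O(\delta^3)$. Taking $\delta=\Lambda/M$ gives $J^M=O(M^{-3})$. ∎

## 6. The common lattices

**Condition (F).**

- **fcc.** Choose the four $\{111\}$ normals so that their only linear relation is $\sum n_i=0$. If $\sum v_i\otimes n_i=0$ with $v_i\perp n_i$, then all $v_i$ are equal, and hence zero. The slip directions span each plane, so $\dim V=8$ and (F) holds. Compare [4, §2].
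- **bcc.** The systems $\{110\}\langle111\rangle$ are the transposes of the fcc systems, so (F) holds.
- **hcp.** With basal and prismatic slip, $X$ is the basal plane. The prismatic systems span the traceless maps of $X$, and the basal systems span $X\otimes X^\perp$. So (F) holds. Adding the pyramidal $\langle c+a\rangle$ systems, whose normals span $\mathbb R^3$, gives (F) with $X=\mathbb R^3$.
- **B2.** For the systems $\{100\}\langle011\rangle$, every matrix in $V$ has zero diagonal in the cubic frame. So (F) fails.

**Critical ratios.** Take $\omega=(0,1)^2$. Note that deleting letters from a word cannot increase its rise.

*B2, oriented as in [2], with $d=e_1$.* Each $D_j$ is a slip plane. One plane is vertical and gives infinite rise. The other two have slopes $\pm1$. Spanning $d$ requires a letter from each of these two, and two suitable letters suffice. Thus $L_c=2$, the value found in [2].

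*bcc, with cube axes along the specimen edges.* The $D_j$ are the lines spanned by $(\pm1,\pm1,1)$. A pair differing in one sign has rise $1$, and its span meets the horizontal plane in a coordinate axis. A pair differing in both signs has rise $2$. Every triple contains such a pair, and a suitable ordering of the triple has rise $2$. Hence $L_c=1$ for $d=\pm e_1,\pm e_2$, and $L_c=2$ for every other horizontal $d$.

*hcp, with basal and prismatic slip, $c$-axis $e_2$ and $d=e_1$.* Let the slip directions make angles $\theta$ and $\theta\pm60^\circ$ with $e_1$, where $0<\theta<30^\circ$. Two directions of slopes $\mu,\mu'$ have rise $\max\{|\mu|,|\mu'|,|\mu-\mu'|\}$. Therefore
$$L_c=\tan\theta+\tan(60^\circ-\theta).$$

*fcc, with $e_1,e_2,e_3$ along $[001],[1\bar10],[110]$.* The $D_j$ are the lines spanned by $e_2$, $e_3$ and $(\pm\sqrt2,\pm1,1)$. Let $d\ne\pm e_2$ be horizontal. A word of finite rise omits $e_3$. To span $d$, it must then contain two inclined directions with opposite first coordinates. Such a pair has rise $1$ or $\sqrt2$. The word $e_2,(\sqrt2,1,1),(-\sqrt2,1,1)$ spans $\mathbb R^3$ and has rise $1$. Thus $L_c=1$.

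In this fcc orientation, take $d$ along $[1\bar11]$. Then $(e_3,d)$ is a slip system. In $\Omega$ set
$$u=\frac{\gamma x_3}{L}\,d,\qquad\beta=\frac\gamma L\,e_3\otimes d.$$
This pair has no elastic energy. Its curl lies on the two grip faces and has mass $2\gamma/L$. Combining this with Theorem 3 gives an optimal scaling law for an fcc crystal:
$$J_p\asymp\min\{\gamma^2,\sigma\gamma\}\quad\text{if }p\ge2\text{ and }L<1,\qquad J_p=0\quad\text{if }p<2\text{ or }L>1.$$
The same pair shows why dislocations on the grip faces must be counted. Otherwise this specimen would have zero energy for every $L$, even with constant $\beta$.
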